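\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\hd}{\dim_{\mathcal H}}
\newcommand{\rt}{\mathcal R_t}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\rank}{rank}

\title[Configuration sets: a short proof]
{A short proof that configuration sets have nonempty interior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greenleaf, Iosevich and Taylor showed that the image $\Delta_\Phi(E,F)$ of a
product of compact sets under a smooth map $\Phi$ has nonempty interior once
$\hd(E)+\hd(F)$ exceeds a threshold determined by the Sobolev smoothing of the
associated generalized Radon transforms. They did so by proving that a
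configuration measure has a continuous density. We give a shorter proof of the
full theorem, using neither that measure nor the theory of Fourier integral
operators. The smoothing estimate is applied only at the values which $\Phi$
omits, where it forces a certain continuous function of integral one to be
small. The open set where this function is not small lies in $\Delta_\Phi(E,F)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

By a theorem of Steinhaus \cite{St20}, every sufficiently short vector is a
difference of two points of any given set $E\subset\R^d$ of positive measure.
Mattila and Sj\"olin \cite{MS99} found a counterpart for sets of measure zero:
the distances between points of a compact $E\subset\R^d$ fill out an interval as
soon as $\hd(E)>(d+1)/2$. This was extended to other norms by Iosevich,
Mourgoglou and Taylor \cite{IMT12}, and then to general two-point configurations
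by Greenleaf, Iosevich and Taylor \cite{GIT21}. The aim of this note is to give
a simpler proof of the main theorem of \cite{GIT21}.
\medskip

To state it, let $X,Y$ and $W$ be smooth manifolds of dimensions $d_1\ge d_2\ge1$
and $k\ge1$, each with a smooth positive volume element, and let
$\Phi:X\times Y\to W$ be a smooth map with
\begin{equation}\label{cond rank}
\rank(D_x\Phi)=\rank(D_y\Phi)=k
\end{equation}
everywhere. The \emph{$\Phi$-configuration set} of compact sets $E\subset X$,
$F\subset Y$ is
\[
\Delta_\Phi(E,F):=\Phi(E\times F)\subset W.
\]
Each level set $Z_t:=\Phi^{-1}(t)$ carries the Leray measure
$\lambda_t=\delta(\Phi(x,y)-t)\,dx\,dy$; see Sec.~\ref{sec back}. A compactly
supported smooth density $\rho_t$ on $Z_t$ is the kernel of a
\emph{generalized Radon transform} $\rt$, given by
\[
\int_X f\cdot\rt g\,dx=\int_{Z_t} f(x)\,g(y)\,d\rho_t(x,y).
\]
The hypothesis of \cite{GIT21} is that these operators gain $\alpha$ derivatives
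on the $L^2$-based Sobolev spaces, for some $0\le\alpha\le(d_2-k)/2$:
\begin{equation}\label{est rt}
\|\rt\|_{L^2_s(Y)\to L^2_{s+\alpha}(X)}\le C_s
\qquad\text{for all } s\in\R,\ t\in W_0.
\end{equation}
We write $\beta:=(d_2-k)/2-\alpha$ for the loss relative to the best possible
gain.

Two conventions are implicit in \cite{GIT21}. The set $W_0\subset W$ is a
neighborhood of $\Delta_\Phi(E,F)$, and the kernels do not degenerate on
$E\times F$ (otherwise $\rho_t=0$ would be allowed). We express the latter by
asking that, for some $c>0$ and all $t\in W_0$,
\begin{equation}\label{cond pos}
\rho_t\ge c\,\lambda_t\quad\text{on a fixed neighborhood of } E\times F.
\end{equation}
This holds for the standard choice $\rho_t=\chi\lambda_t$, where
$\chi\in C_0^\infty(X\times Y)$ is positive on $E\times F$; compare
\cite[Sec.~2]{GIT22} and \cite[Sec.~1.1]{GPPP26}.\footnote{A complex amplitude
$\chi$ with no zeros on $E\times F$ is also covered. After the localization in
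Sec.~\ref{sec proof}, replace it by $\operatorname{Re}(e^{i\theta}\chi)$ for a
suitable constant $\theta$.}
The simplest form of the result is the following.

\begin{theorem}[{\cite[Thm.~1.1]{GIT21}}]\label{thm same}
Let $X=Y=\R^d$, $W=\R^k$ and $F=E$, and assume
\eqref{cond rank}--\eqref{cond pos}. If $\hd(E)>d-\alpha=\frac{d+k}2+\beta$, then
$\Delta_\Phi(E,E)$ has nonempty interior.
\end{theorem}

This, like its two-set version \cite[Thm.~1.5]{GIT21}, is a special case of the
main theorem, which is the one we prove.

\begin{theorem}[{\cite[Thm.~1.6]{GIT21}}]\label{thm main}
Let $X,Y,W$ and $\Phi$ be as above, let $E\subset X$ and $F\subset Y$ be compact,
and assume \eqref{cond rank}--\eqref{cond pos}. If
\begin{equation}\label{cond dim}
\hd(E)+\hd(F)>d_1+d_2-2\alpha=d_1+k+2\beta,
\end{equation}
then $\Delta_\Phi(E,F)$ has nonempty interior in $W$.
\end{theorem}

The earlier proofs that we know of push a product $\mu_1\times\mu_2$ of Frostman
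measures forward by $\Phi$, and show that the resulting configuration measure
has a continuous density. For distances this is done in \cite{MS99,IMT12} and
\cite[Ch.~4]{Mat15}. For general $\Phi$, the argument of \cite[Sec.~4]{GIT21}
regularizes the kernels of the $\rt$, appeals to the symbol classes of Fourier
integral operators to pass to a limit, identifies the density as
$\langle\rt\mu_2,\mu_1\rangle$, and ends with a ball estimate and a covering
argument. The same method underlies the $k$-point results of \cite{GIT22,GIT24}.
For recent pinned analogues, also based on Fourier integral operators, see
\cite{PP26,GPPP26}.

None of these steps is needed if one looks only at the values $t$ lying
\emph{outside} $\Delta_\Phi(E,F)$. For such $t$, all sufficiently fine
mollifications of $\mu_1\times\mu_2$ vanish on $Z_t$. By \eqref{est rt}, one
fixed fine mollification then has a small integral over $Z_t$, uniformly in
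these $t$. But that integral is continuous in $t$ and is not small on average.
Thus there is no limiting density to construct, identify or prove continuous.

The ingredients of this argument are not new. The pairing of Frostman measures
in Sobolev spaces, and with it the count of exponents, comes from \cite{GIT21}
and goes back to Falconer \cite{Fal85}. Mollifying the measures is standard; see
\cite[Ch.~4]{Mat15}. The closest argument we know is that of Iosevich and Magyar
\cite[Sec.~3]{IM23} for similar copies of a simplex, itself in the spirit of
Bourgain \cite{Bou86}. They compare a limiting count of configurations with the
count at one scale, average over a parameter, and use compactness to see that
the count vanishes when a configuration is missing. Our observation is that this
comparison, made only at the missing configurations, produces an open set
directly and proves Thm.~\ref{thm main} with no loss in the threshold.

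\section{Examples}\label{sec examples}

Since Thm.~\ref{thm main} is unchanged, so are its applications in
\cite[Sec.~2]{GIT21}. We record two known ones for which \eqref{est rt} is also
classical, so that Fourier integral operators are avoided altogether. The
verifications are in Sec.~\ref{sec details}.

\subsection{Generalized distance sets}
The case $E=F$ of the following is the theorem of \cite{MS99,IMT12}.

\begin{corollary}\label{cor dist}
Let $d\ge2$, and let $\|\cdot\|$ be a norm on $\R^d$ whose unit sphere is smooth
and has positive Gaussian curvature. If $E,F\subset\R^d$ are compact and
$\hd(E)+\hd(F)>d+1$, then $\{\|x-y\|:x\in E,\ y\in F\}$ contains an open
interval.
\end{corollary}

\subsection{Higher dimensional configuration sets}
For $d\ge2$, the position of $x-y$ relative to the moment curve
$\gamma(\tau)=(\tau,\tau^2,\dots,\tau^d)$ is recorded by
\[
\Phi(x,y)=\big(x_j-y_j-(x_1-y_1)^j\big)_{j=2}^d\in\R^{d-1}.
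\]

\begin{corollary}[\cite{GIT21}]\label{cor curve}
For this $\Phi$, if $E,F\subset\R^d$ are compact and
$\hd(E)+\hd(F)>2d-\frac2d$, then $\Delta_\Phi(E,F)$ has nonempty interior.
\end{corollary}

\section{Background}\label{sec back}

We use three standard facts. On $\R^d$ we write
$\|u\|_s^2=\int|\hat u(\xi)|^2(1+|\xi|^2)^s\,d\xi$ for the norm of $L^2_s$. On a
manifold, Sobolev norms are defined through charts, and are equivalent to the
Euclidean ones for functions supported in a fixed compact subset of a chart.
\medskip

\noindent{\bf Leray measures.} Near any point, a submersion $\Phi$ can be
completed to a system of coordinates $(t,u)$ on $X\times Y$, with $t=\Phi(x,y)$.
Then $dx\,dy=J(t,u)\,dt\,du$ with $J$ positive and continuous, and by definition
$d\lambda_t=J(t,u)\,du$. By a partition of unity and Fubini's theorem, for every
continuous, compactly supported $h$,
\begin{equation}\label{eqn leray}
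t\mapsto\int h\,d\lambda_t\ \text{ is continuous, and }\
\int_W\Big(\int h\,d\lambda_t\Big)dt=\iint h\,dx\,dy.
\end{equation}

\noindent{\bf Points of full dimension.} A nonempty compact set $E$ has a point
$x_0$ such that $\hd(E\cap N)=\hd(E)$ for every compact neighborhood $N$ of
$x_0$. Otherwise, by compactness, $E$ would be a finite union of sets of smaller
dimension.
\medskip

\noindent{\bf Frostman measures.} If $E\subset\R^d$ is compact and
$0<\sigma<\hd(E)$, then $E$ supports a probability measure $\mu$ with
$\int|\hat\mu(\xi)|^2|\xi|^{\sigma-d}\,d\xi<\infty$. This is Frostman's lemma in
its energy form \cite[Thms.~2.8 and 3.10]{Mat15}. Hence, if $\hd(E)>0$ and
$a>(d-\hd(E))/2$, taking $\sigma>d-2a$ gives a probability measure
$\mu\in L^2_{-a}$ on $E$.

Let $\varphi\ge0$ be a smooth function of integral one supported in the unit
ball, and put $\varphi_\e=\e^{-d}\varphi(\cdot/\e)$. Then $\mu*\varphi_\e$ is a
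smooth probability density supported within distance $\e$ of $E$. Since
$|\hat\varphi|\le1=\hat\varphi(0)$, dominated convergence gives
\begin{equation}\label{eqn moll}
\|\mu*\varphi_\e\|_{-a}\le\|\mu\|_{-a},\qquad
\lim_{\e\to0}\|\mu*\varphi_\e-\mu\|_{-a}=0.
\end{equation}

\section{Proof of Theorem \ref{thm main}}\label{sec proof}

By \eqref{cond dim}, both $\hd(E)$ and $\hd(F)$ are positive, and we can write
\[
\alpha=a+b,\qquad a>\tfrac12\big(d_1-\hd(E)\big),\qquad
b>\tfrac12\big(d_2-\hd(F)\big).
\]
Replace $E$ and $F$ by their intersections with small compact neighborhoods of
points of full dimension, and pass to relatively compact coordinate patches. We
may then assume that $E\subset U$ and $F\subset V$, with $U\subset\R^{d_1}$ and
$V\subset\R^{d_2}$ open, that $\Phi(U\times V)\subset W_0\subset\R^k$, and that
$\rho_t\ge c\lambda_t$ on $U\times V$. Taking the volume elements to be Lebesgue
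measure only changes $c$. Now \eqref{est rt} with $s=-b$, together with the
duality of $L^2_a$ and $L^2_{-a}$, gives
\begin{equation}\label{est bilinear}
\Big|\int f\otimes g\,d\rho_t\Big|\le C\,\|f\|_{-a}\,\|g\|_{-b},
\qquad f\in C_0^\infty(U),\ g\in C_0^\infty(V),
\end{equation}
with $C$ independent of $t$. Here $(f\otimes g)(x,y)=f(x)g(y)$, and the integral
is zero if $t\notin\Phi(U\times V)$.

Choose probability measures $\mu_1\in L^2_{-a}$ on $E$ and $\mu_2\in L^2_{-b}$ on
$F$, and let $f_\e$ and $g_\e$ be their mollifications. For all small $\e$, the
functions $f_\e\otimes g_\e$ are supported in one compact set
$K\subset U\times V$. By \eqref{eqn leray},
\[
p_\e(t):=\int f_\e\otimes g_\e\,d\lambda_t
\]
is continuous and has integral one, and it vanishes outside $\Phi(K)$.
\medskip

Suppose that $t\notin\Delta_\Phi(E,F)$. The closed set $Z_t$ misses the compact
set $E\times F$, so $f_\delta\otimes g_\delta$ vanishes on $Z_t$ for all
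sufficiently small $\delta$. Subtracting this function from $f_\e\otimes g_\e$,
we get
\[
c\,p_\e(t)\le\int f_\e\otimes g_\e\,d\rho_t
=\int\big[(f_\e-f_\delta)\otimes g_\e+f_\delta\otimes(g_\e-g_\delta)\big]\,d\rho_t .
\]
Apply \eqref{est bilinear} to both terms and let $\delta\to0$, using
\eqref{eqn moll}. The result is
\begin{equation}\label{est key}
c\,p_\e(t)\le\eta(\e):=
C\big(\|f_\e-\mu_1\|_{-a}\|\mu_2\|_{-b}+\|\mu_1\|_{-a}\|g_\e-\mu_2\|_{-b}\big),
\end{equation}
where $\eta(\e)$ does not depend on $t$ and tends to $0$ with $\e$.

It follows that the open set
\[
G_\e:=\{t\in\R^k: c\,p_\e(t)>\eta(\e)\}
\]
is contained in $\Delta_\Phi(E,F)$. If $G_\e$ is empty, integration over
$\Phi(K)$ gives $c\le\eta(\e)\,|\Phi(K)|$, which is false for small $\e$. Hence
$\Delta_\Phi(E,F)$ contains a nonempty open set. \qed

\section{Details of the examples}\label{sec details}

In both examples we cut off the kernels by $\psi_1(x)\psi_2(y)$, where
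$\psi_1,\psi_2\in C_0^\infty$ are positive on $E$ and $F$, respectively.
Multiplication by such functions is bounded on each $L^2_s$, so by Plancherel's
theorem \eqref{est rt} reduces to the decay of a Fourier multiplier.

\subsection{Distance sets (Cor.~\ref{cor dist})}
Let $y_0$ be a point of full dimension of $F$. Replace $E$ by
$E\cap\{|x-y_0|\ge2r\}$ and $F$ by $F\cap\{|y-y_0|\le r\}$. Since $\hd(E)>0$, the
dimension hypothesis survives if $r$ is small. Let $X$ and $Y$ be disjoint
neighborhoods of these sets, so that $\Phi(x,y)=\|x-y\|$ is smooth and satisfies
\eqref{cond rank}.

In the polar coordinates $x-y=t\omega$, $\|\omega\|=1$, we have
$dy=t^{d-1}dt\,d\sigma(\omega)$ for a smooth density $\sigma$ on the unit sphere.
Thus $\lambda_t$ is the kernel of the multiplier $t^{d-1}\hat\sigma(t\xi)$. By the
curvature assumption this is $O((1+|\xi|)^{-(d-1)/2})$, uniformly for $t$ in
compact subsets of $(0,\infty)$ \cite[Ch.~VIII, Sec.~3.1]{St93}. So
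Thm.~\ref{thm main} applies with $\alpha=(d-1)/2$.

\subsection{The moment curve (Cor.~\ref{cor curve})}
Condition \eqref{cond rank} is clear. The substitution $x-y=\gamma(\tau)+(0,t)$
has Jacobian one and gives $\Phi(x,y)=t$. Let $\psi_0\in C_0^\infty(\R)$ equal one
on $\{x_1-y_1:x\in E,\ y\in F\}$. Then $\psi_0(x_1-y_1)\lambda_t$ is the kernel of
a multiplier of modulus
\[
\Big|\int e^{-2\pi i\gamma(\tau)\cdot\xi}\,\psi_0(\tau)\,d\tau\Big|
=O\big((1+|\xi|)^{-1/d}\big),
\]
the bound holding because $\gamma',\dots,\gamma^{(d)}$ are everywhere linearly
independent \cite[Ch.~VIII, Sec.~3.2]{St93}. So Thm.~\ref{thm main} applies with
$\alpha=1/d$.

\section{Final comment}\label{sec comment}

From \eqref{est bilinear} onward, the proof uses only that $\Phi$ is a $C^1$
submersion, that the $\rho_t\ge c\lambda_t$ are measures on the $Z_t$, and that
$E$ and $F$ carry probability measures in $L^2_{-a}$ and $L^2_{-b}$. The $\rho_t$
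need not be smooth, nor depend continuously on $t$, and no Sobolev regularity has
to be held in reserve.

In particular, the argument covers the theorem of Steinhaus, which, as noted in
\cite[Sec.~6]{GIT21}, does not follow from Thm.~\ref{thm same}. Let
$E=F\subset\R^d$ be compact with $|E|>0$, and take $\Phi(x,y)=x-y$,
$\rho_t=\lambda_t$, $a=b=0$ and $\mu_1=\mu_2=|E|^{-1}\mathbf 1_E$. Then
\eqref{est bilinear} is the Cauchy--Schwarz inequality, and
$p_\e(0)=\|f_\e\|_0^2\to|E|^{-1}$ while $\eta(\e)\to0$. For small $\e$, therefore,
$G_\e$ is a neighborhood of the origin contained in $E-E$.

\end{document}
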